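\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\tZ}{\tilde{Z}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tX}{\tilde{X}}
\begin{document}

\title{Closed presymplectic representations of\\ multi-Casimir bi-Hamiltonian chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The representation of Gel'fand-Zakharevich systems by two closed two-forms is studied for any number of Casimirs. When the eigenvalues of the recursion operator are separation coordinates, all such representations are classified. They exist precisely when the system, together with its dual form, is locally a direct product of one-Casimir chains. This is equivalent to an explicit commutation condition. A suitable dual form always exists near a point, but near a Liouville torus it is obstructed by the periods. A two-Casimir St\"ackel system that is obstructed at every torus is given.
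\end{abstract}

\section{Introduction}

Many Liouville integrable systems are generated by the polynomial Casimirs of a degenerate Poisson pencil \cite{GZ}. If the pencil can be projected onto a symplectic leaf along a transversal distribution, one obtains a recursion operator whose eigenvalues serve as separation coordinates \cite{FP1,FP2}. B\l aszak \cite{B04} built a covariant counterpart of this picture from the dual Poisson-presymplectic pairs of \cite{BM}. With one Casimir, he turned the bi-Hamiltonian chain into a chain for two closed two-forms. With several Casimirs, his second form is in general closed only along the symplectic leaves.

On this evidence closedness was described in \cite{B04} as special to one Casimir. However, other choices of the second form, of the Casimirs and of the dual form were not excluded. The theory was developed further in \cite{BGZ} for co-rank one and in \cite{B10} for any co-rank. Theorem 12 of \cite{B10} gives sufficient conditions for a closed chain to be bi-Hamiltonian as well. That paper also represents St\"ackel systems by closed chains whose Hamiltonians do not depend on the added coordinates; these describe one symplectic leaf rather than the whole bi-Hamiltonian system. These works do not determine which multi-Casimir systems have a closed representation.

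We answer this question in the regular case, that is, when the eigenvalues of the recursion operator are coordinates on the Liouville leaves. For a given dual form we find all closed second forms (Theorem \ref{tA}). We prove that the chains have a closed representation if and only if they split into one-Casimir chains, and we reduce this property to the commutativity of explicit matrices (Theorem \ref{tB}). We then let the dual form vary. Near a point no obstruction remains; this is a short consequence of a theorem of Turiel \cite{T}. Near a Liouville torus the periods must split (Theorem \ref{tC}). The idea of using periods to obstruct a compatible structure goes back to Brouzet \cite{Br} and Fernandes \cite{Fe}, who treated nondegenerate Poisson pairs.

The rest of this section fixes notation and recalls the results that we use. Section 2 defines closed representations and derives the structure equations. Section 3 contains the classification, and Section 4 treats the choice of the dual form. The examples of Section 5 show that the obstructions occur and that regularity cannot be dropped.

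All objects are smooth over $\K=\mathbb{R}$ or holomorphic over $\K=\mathbb{C}$. Bivectors and two-forms are viewed as maps, with
$(A\wedge B)(\cdot)=\langle\cdot,B\rangle A-\langle\cdot,A\rangle B$.
Let $\Pi_0,\Pi_1$ be compatible Poisson tensors of rank $2n$ on a manifold $\M$ of dimension $2n+r$. They define a \emph{Gel'fand-Zakharevich (GZ) system} if $\Pi_\lambda=\Pi_1-\lambda\Pi_0$ has Casimirs
\[
H^{(j)}(\lambda)=\sum_{i=0}^{n_j}H^{(j)}_i\lambda^{n_j-i},\qquad j=1,\dots,r,\qquad n_1+\dots+n_r=n,
\]
with all $dH^{(j)}_i$ linearly independent at every point. The chains are
\[
X^{(j)}_i=\Pi_0dH^{(j)}_i=\Pi_1dH^{(j)}_{i-1},\qquad i=1,\dots,n_j,
\]
and we set $X^{(j)}_0=X^{(j)}_{n_j+1}=0$. Chains of length $n_j=0$ are allowed, and $\rho$ denotes the number of chains of positive length. We write $c_j=H^{(j)}_0$ and $h_j=H^{(j)}_1$, with $h_j=0$ if $n_j=0$.

The commuting fields $X^{(j)}_i$ span the distribution $\X$ tangent to the level sets of the $H^{(j)}_i$, which we call Liouville leaves. A \emph{first integral} is a function constant along $\X$. Any $r$ independent functions of $c=(c_1,\dots,c_r)$ are called \emph{Casimir coordinates}.

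A closed two-form $\Omega_0$ is \emph{dual} to $\Pi_0$ if its kernel $\Z$ has a frame $Z_k$ with $Z_k(c_l)=\delta_{kl}$ and $I=\Pi_0\Omega_0+\sum_kZ_k\otimes dc_k$. We call it \emph{admissible} if in addition $\Omega_0(L_{Z_k}\Pi_1)\Omega_0=0$ for all $k$. This is the standing assumption of \cite{B04}. It is shown there that, for admissible $\Omega_0$, the form $\Omega_{1D}=\Omega_0\Pi_1\Omega_0$ is closed and
\[
\Pi_{1d}=\Pi_0\Omega_{1D}\Pi_0=\Pi_1-\sum_kX^{(k)}_1\wedge Z_k
\]
is a Poisson tensor compatible with $\Pi_0$. Moreover, the $Z_k$ commute and preserve $\Pi_0$, $\Pi_{1d}$ and $\Omega_0$. The recursion operator $N=\Pi_{1d}\Omega_0$, considered on the symplectic leaves of $\Pi_0$, satisfies
\begin{equation}
NX^{(j)}_i=X^{(j)}_{i+1}-\sum_kZ_k(H^{(j)}_i)X^{(k)}_1,\qquad i=1,\dots,n_j. \label{rec}
\end{equation}
Put $d'F=dF-\sum_kZ_k(F)dc_k=\Omega_0\Pi_0dF$. The second form constructed in \cite{B04} is
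\begin{equation}
\overline{\Omega}_1=\Omega_{1D}+\sum_kd'h_k\wedge dc_k. \label{bar}
\end{equation}
It is closed if the matrix $S_{kl}=Z_l(h_k)$ is symmetric, and in particular if $r=1$.

\section{Closed representations and structure equations}

In this section $\Omega_0$ is a fixed admissible form. We keep the chain relations of \cite{B04}, but prescribe neither the second form nor the transversal components of the vector fields.

\begin{definition}\label{drep}
Let $\Omega_1$ be a closed two-form with $\Pi_0\Omega_1\Pi_0=\Pi_{1d}$.
\begin{description}
\item[(i)] It is a \emph{closed representation} if near each point there are vector fields $Y^{(j)}_i\equiv X^{(j)}_i \pmod{\Z}$ such that the $Y^{(j)}_0$ form a frame of $\Z$ and
\[
\Omega_1Y^{(j)}_i=\Omega_0Y^{(j)}_{i+1},\qquad i=0,\dots,n_j,\qquad Y^{(j)}_{n_j+1}=0 .
\]
\item[(ii)] It is a \emph{closed extension} if it vanishes on $\X\oplus\Z$ as a bilinear form and $\Omega_1-\lambda\Omega_0$ has co-rank $r$ for every $\lambda\in\K$.
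\end{description}
\end{definition}

The second notion involves only the Liouville foliation and not the individual chains. The first does not depend on the choice of the polynomial Casimirs, by the next lemma.

\begin{lemma}\label{lcrit}
A closed two-form $\Omega_1$ with $\Pi_0\Omega_1\Pi_0=\Pi_{1d}$ is a closed representation if and only if
$\Omega_1\Z=\Omega_0\Pi_1(\ker\Pi_0)$.
\end{lemma}

\begin{proof}
The right-hand side is spanned by the forms $d'h_j=\Omega_0X^{(j)}_1$ and has rank $\rho$. Necessity is the chain relation for $i=0$.

Conversely, choose a local frame $Y^{(j)}_0$ of $\Z$ with $\Omega_1Y^{(j)}_0=d'h_j$, using the kernel of $\Omega_1|_\Z$ for the indices with $n_j=0$. For $X\in\X$, the forms $\Omega_1X$ and $\Omega_0NX$ annihilate $\Z$ and have the same image under $\Pi_0$. Hence they are equal. By (\ref{rec}), the fields
$Y^{(j)}_i=X^{(j)}_i+\sum_kZ_k(H^{(j)}_i)Y^{(k)}_0$ satisfy the chain relations.
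\end{proof}

\begin{definition}
The form $\Omega_0$ is \emph{regular} at $x_0$ if there $N$ has $n$ distinct eigenvalues $\lambda_1,\dots,\lambda_n\in\K$ and the $d\lambda_i$ are linearly independent on $\X$.
\end{definition}

Thus the Liouville leaves are graphs over the $\lambda_i$, as the Hamilton-Jacobi method requires. For real-analytic data with non-real eigenvalues, regularity refers to the complexification.

From now on we work near a regular point. By \cite[Proposition 2.5]{FP2}, distinct and independent eigenvalues can be completed to Darboux-Nijenhuis coordinates $(\lambda_i,\mu_i)$ on a symplectic leaf. We extend these as constants along $\Z$. In the coordinates $(\lambda_i,\mu_i,c_k)$ we have $Z_k=\partial_{c_k}$ and
\[
\Pi_0=\sum_i\partial_{\lambda_i}\wedge\partial_{\mu_i},\qquad
\Pi_{1d}=\sum_i\lambda_i\,\partial_{\lambda_i}\wedge\partial_{\mu_i},\qquad
\Omega_0=\sum_id\mu_i\wedge d\lambda_i .
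\]
We let $d'$ denote the exterior derivative at fixed $c$.

By (\ref{rec}), $\X$ is invariant under $N$, so it has a frame of eigenvectors. We write
\[
\xi_i=\partial_{\lambda_i}+\sigma_i\partial_{\mu_i}\in\X,\qquad \eta_i=\Omega_0\xi_i=d\mu_i-\sigma_id\lambda_i .
\]
The bracket $[\xi_i,\xi_j]$ lies in $\X$ and annihilates all the eigenvalues, so it vanishes. Hence
\begin{equation}
\xi_j(\sigma_i)=0\qquad(i\neq j). \label{sep}
\end{equation}
Every first integral satisfies $d'F=\sum_i(\partial_{\mu_i}F)\eta_i$. Define
\[
a_{ij}=\partial_{\mu_j}\sigma_i,\qquad
u_i=\sum_k(\partial_{\mu_i}h_k)Z_k,\qquad
w_i=\sum_kZ_k(\sigma_i)dc_k .
\]
Then
\begin{equation}
\Pi_1=\Pi_{1d}+\sum_i\xi_i\wedge u_i . \label{pi1}
\end{equation}
In particular $u_i$, like $w_i$, is independent of the Casimir coordinates.

By (\ref{rec}), the fields $X^{(k)}_1=\sum_idc_k(u_i)\xi_i$ generate $\X$ under $N$. Therefore no $u_i$ vanishes, and the $u_i$ span a space of dimension $\rho$. We regard $S$ and $P_i=u_i\otimes w_i$ as endomorphisms of $\Z$. Vector fields act on all these objects componentwise, in the frames $Z_k$ and $dc_k$.

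\begin{lemma}\label{lstr}
The following identities hold:
\begin{align}
\xi_ju_i&=-a_{ji}u_j,\qquad\qquad \xi_jS=-P_j, \label{e1}\\
\xi_jw_i&=-a_{ij}w_j\qquad (i\neq j), \label{e2}\\
w_j(u_i)&=\delta_{ij}+(\lambda_j-\lambda_i)a_{ji}. \label{e3}
\end{align}
In particular $w_i\neq0$, and $P_i$ is a projector of rank one.
\end{lemma}

\begin{proof}
We have $[\partial_{\mu_i},\xi_j]=a_{ji}\partial_{\mu_j}$ and $[Z_k,\xi_j]=w_j(Z_k)\partial_{\mu_j}$. Hence $\xi_jF=0$ implies
\begin{equation}
\xi_j(\partial_{\mu_i}F)=-a_{ji}\partial_{\mu_j}F,\qquad
\xi_j(Z_kF)=-w_j(Z_k)\partial_{\mu_j}F. \label{int}
\end{equation}
Taking $F=h_l$ gives (\ref{e1}). Taking $F=\sigma_i$, as (\ref{sep}) allows, gives (\ref{e2}).

Let $\lambda$ be a constant different from the eigenvalues. By (\ref{pi1}), the image of $\Pi_\lambda$ has the frame consisting of the $\xi_i$ and the fields
\[
V_i=-\Pi_\lambda d\lambda_i=(\lambda_i-\lambda)\partial_{\mu_i}+u_i .
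\]
This image is involutive, because $\Pi_\lambda$ is Poisson. Using (\ref{e1}) we find
\[
[V_i,\xi_j]=\big((\lambda_i-\lambda)a_{ji}-\delta_{ij}+w_j(u_i)\big)\partial_{\mu_j}+a_{ji}u_j .
\]
A vector of this form lies in the image only if it is a multiple of $V_j$. Since $u_j\ne0$, it must equal $a_{ji}V_j$. Comparing the coefficients of $\partial_{\mu_j}$ gives (\ref{e3}).
\end{proof}

Closed extensions have a shape dual to (\ref{pi1}).

\begin{lemma}\label{lext}
The closed extensions are the forms
\begin{equation}
\Omega_1=\Omega_{1D}+\sum_i\eta_i\wedge f_i=\Omega_{1D}+\sum_k\gamma_k\wedge dc_k,\qquad \gamma_k=\sum_if_i(Z_k)\eta_i, \label{om1}
\end{equation}
where the $f_i$ are nowhere vanishing sections of $\ker\Pi_0$ such that
\begin{equation}
d'\gamma_k=0,\qquad L_{Z_l}\gamma_k=L_{Z_k}\gamma_l. \label{clo}
\end{equation}
Every closed representation is a closed extension.
\end{lemma}

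\begin{proof}
The condition $\Pi_0\Omega_1\Pi_0=\Pi_{1d}$ says that $\Omega_1-\Omega_{1D}$ vanishes on the symplectic leaves. The isotropy of $\X\oplus\Z$ then says that $\gamma_k=\Omega_1Z_k$ is a combination of the $\eta_i$. This gives (\ref{om1}), and $d\Omega_1=0$ is equivalent to (\ref{clo}).

Write a vector as $z+\sum_iv_i$, with $z\in\Z$ and $v_i$ in the $i$-th eigenplane of $N$. It lies in the kernel of $\Omega_1-\lambda\Omega_0$ if and only if
\[
(\lambda-\lambda_i)v_i=f_i(z)\xi_i\quad\text{for all }i,\qquad \sum_i\eta_i(v_i)f_i=0 .
\]
If $\lambda$ is not an eigenvalue, the solutions form a space of dimension $r$. At $\lambda=\lambda_i$ the dimension is $r$ if $f_i\neq0$, and $r+2$ otherwise.

Finally, for a closed representation the $\gamma_k$ and the forms $d'h_k=\sum_idc_k(u_i)\eta_i$ have the same span, by Lemma \ref{lcrit}. Thus (\ref{om1}) holds, and $u_i\neq0$ implies $f_i\neq0$.
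\end{proof}

\section{Classification of closed presymplectic chains}

Throughout this section $\Omega_0$ is admissible and regular at $x_0$. Unless stated otherwise, all assertions concern a sufficiently small connected neighbourhood of $x_0$.

\subsection{Closed extensions}

\begin{definition}
The separation coordinates \emph{split into $s$ groups} if there are a partition $I_1,\dots,I_s$ of $\{1,\dots,n\}$, with $s\le r$, and Casimir coordinates $\tc_1,\dots,\tc_r$ such that, for $i\in I_a$, the function $\sigma_i$ depends only on
\[
y_a=\big((\lambda_j,\mu_j)_{j\in I_a},\ \tc_a\big).
\]
\end{definition}

Suppose that this holds, and put $\tZ_k=\partial_{\tc_k}$. Then $w_i=\tZ_a(\sigma_i)d\tc_a$ for $i\in I_a$. By (\ref{e3}), $\tZ_a(\sigma_i)\ne0$ and, for $a\leq s$,
\begin{equation}
d\tc_a(u_i)=1/\tZ_a(\sigma_i)\quad(i\in I_a),\qquad d\tc_a(u_i)=0\quad(i\notin I_a). \label{cu}
\end{equation}
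So (\ref{pi1}) becomes
\begin{equation}
\Pi_1=\sum_{a=1}^s\sum_{i\in I_a}\Big(\lambda_i\,\partial_{\lambda_i}\wedge\partial_{\mu_i}+\frac{\xi_i\wedge\tZ_a}{\tZ_a(\sigma_i)}\Big)+\sum_{k>s}(\Pi_1d\tc_k)\wedge\tZ_k . \label{split}
\end{equation}
The $a$-th term of the first sum lives on the space $\M_a$ with coordinates $y_a$. Hence the pencil projects onto a product of $s$ pencils of co-rank one.

\begin{lemma}\label{lsplit}
The separation coordinates split if the following two conditions hold.
\begin{description}
\item[(A)] At each point and for all $i\ne j$, either $w_i$ is parallel to $w_j$, or $a_{ij}=a_{ji}=0$.
\item[(B)] Each $\xi_jw_i$ is a multiple of $w_i$.
\end{description}
The groups are then the classes of indices with parallel $w_i$.
\end{lemma}

\begin{proof}
By (\ref{e3}), the continuous function $w_i(u_j)w_j(u_i)$ equals $1$ in the first case of (A) and $0$ in the second. So the classes do not depend on the point.

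Fix a class $I$. Let $w$ span the common line of the $w_i$, $i\in I$, normalized so that one of its components equals $1$. By (B) its components are first integrals. Put $g_i=w(u_i)$. By (\ref{e3}), $w=g_iw_i$ for $i\in I$, and $g_i=0$ for $i\notin I$. Consider the one-form
\begin{equation}
\alpha(\lambda)=p(\lambda)\Big(w+\sum_{i\in I}\frac{g_i\eta_i}{\lambda-\lambda_i}\Big),\qquad p(\lambda)=\prod_{i\in I}(\lambda-\lambda_i), \label{alpha}
\end{equation}
which is polynomial in the constant parameter $\lambda$. It annihilates all $\xi_j$ and $V_j$, so it lies in $\ker\Pi_\lambda$.

We claim that $L_{\xi_j}\alpha(\lambda)=0$. It suffices to take $\lambda$ different from the eigenvalues. Then the image of $\Pi_\lambda$ is involutive and contains $\xi_j$, so $L_{\xi_j}\alpha(\lambda)$ annihilates it. On the complement $\Z$ we have
\[
\big(L_{\xi_j}\alpha(\lambda)\big)(Z_k)=\xi_j\big(p(\lambda)\big)\,w(Z_k)+\frac{p(\lambda)}{\lambda-\lambda_j}\,g_j\,w_j(Z_k).
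\]
For $j\in I$ the two terms cancel, and for $j\notin I$ both vanish. This proves the claim. Consequently the three-form $\Theta(\lambda)=\alpha(\lambda)\wedge d\alpha(\lambda)$ is invariant under $\xi_j$ and has zero contraction with $\xi_j$.

Now fix $i\in I$, a point $x$, and a constant $\lambda$ close to $\lambda_i(x)$. The trajectory of $\xi_i$ through $x$ meets the hypersurface $\{\lambda_i=\lambda\}$ transversally. By (\ref{alpha}), the pull-back of $\alpha(\lambda)$ to this hypersurface is a multiple of $d\mu_i$, so the pull-back of $\Theta(\lambda)$ is zero. Since the contraction with $\xi_i$ is also zero, $\Theta(\lambda)$ vanishes at the points of the hypersurface. By invariance it vanishes at $x$. This holds for an open set of values of $\lambda$, so the polynomial $\Theta$ is identically zero.

Its top coefficient gives $w\wedge dw=0$. Write, say, $w=dc_1+\sum_{k>1}b_kdc_k$. Then $\sum_{k>1}d'b_k\wedge dc_k\wedge w=0$, so every $b_k$ depends on $c$ alone. By the Frobenius theorem, $w$ is proportional to the differential of a function of $c$.

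We obtain one such function $\tc_a$ for each class $I_a$. These functions are independent, because $d\tc_a(u_i)\neq0$ exactly when $i\in I_a$. Complete them to Casimir coordinates, and let $i\in I_a$. Since $w_i$ is parallel to $d\tc_a$, the function $\sigma_i$ does not depend on $\tc_k$ for $k\neq a$. For $j\notin I_a$ it does not depend on $\mu_j$, by (A), and then not on $\lambda_j$, by (\ref{sep}).
\end{proof}

\begin{theorem}\label{tA}
A closed extension exists if and only if the separation coordinates split. In that case the closed extensions are exactly the forms
\begin{equation}
\Omega_1=\Omega_{1D}+\sum_{a=1}^sdF_a\wedge d\tc_a, \label{all}
\end{equation}
where $F_a=F_a(y_a)$ is a first integral with $\partial_{\mu_i}F_a\neq0$ for all $i\in I_a$.
\end{theorem}

\begin{proof}
Let (\ref{om1}) be a closed extension. By (\ref{clo}), $\gamma_k=d'G_k$ for some first integrals $G_k$, and $f_i(Z_k)=\partial_{\mu_i}G_k$. Thus (\ref{int}) gives
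\begin{equation}
\xi_jf_i=-a_{ji}f_j. \label{ef}
\end{equation}
Next,
\[
L_{Z_l}\gamma_k=\sum_i\Big(Z_l\big(f_i(Z_k)\big)\,\eta_i-f_i(Z_k)\,w_i(Z_l)\,d\lambda_i\Big).
\]
The forms $\eta_i,d\lambda_i$ are linearly independent, so the second condition in (\ref{clo}) implies $f_i\wedge w_i=0$. Therefore $f_i=\kappa_iw_i$, where $\kappa_i=f_i(u_i)$ vanishes nowhere.

Let $i\neq j$, and consider the open set where $w_i\wedge w_j\neq0$. Comparing the coefficients of $w_j$ in (\ref{ef}) with the help of (\ref{e2}), we get $\kappa_ia_{ij}=\kappa_ja_{ji}$. By (\ref{e3}) this means that the function
\[
B=f_i(u_j)+f_j(u_i)
\]
vanishes on that open set. On the other hand, (\ref{e1}) and (\ref{ef}) give
\[
\xi_iB=-a_{ii}B-2a_{ij}\kappa_i .
\]
Hence $a_{ij}=0$, and then $a_{ji}=0$. This is condition (A). Together with (\ref{ef}), it shows that $\xi_jf_i$ is always a multiple of $f_i$, which gives (B). By Lemma \ref{lsplit} the coordinates split.

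Now use the Casimir coordinates $\tc_k$ in (\ref{om1}). As $f_i$ is parallel to $d\tc_a$ for $i\in I_a$, we have $\gamma_k=0$ for $k>s$, and $\gamma_a$ involves only the $\eta_i$ with $i\in I_a$. For $k\ne a$, the two sides of $L_{\tZ_k}\gamma_a=L_{\tZ_a}\gamma_k$ thus involve disjoint sets of differentials, and both vanish. Together with $d'\gamma_a=0$, this gives $\gamma_a=d'F_a$ for a function $F_a$ of $y_a$ alone. This proves (\ref{all}).

Conversely, if the coordinates split, every form (\ref{all}) is a closed extension by Lemma \ref{lext}. It remains to find suitable $F_a$. By (\ref{cu}),
\[
d'\Big(\sum_k\frac{\partial\tc_a}{\partial c_k}h_k\Big)=\Omega_0\Pi_1d\tc_a=\sum_{i\in I_a}\frac{\eta_i}{\tZ_a(\sigma_i)} .
\]
The right-hand side is $d'$-closed and involves only $y_a$. A $d'$-primitive of it on $\M_a$ has the required properties.
\end{proof}

\subsection{Closed representations}

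In the next theorem a one-Casimir system of length zero is a line on which all the tensors vanish.

\begin{theorem}\label{tB}
Near a regular point the following conditions are equivalent.
\begin{description}
\item[(i)] The GZ system has a closed representation.
\item[(ii)] The triple $(\Pi_0,\Pi_1,\Omega_0)$ is a direct product of $r$ one-Casimir GZ systems with admissible forms.
\item[(iii)] For all vector fields $X,X',X''$ of the chains, the matrix $S_{kl}=Z_l(h_k)$ satisfies
\[
[X(S),X'(S)]=0,\qquad [X(S),X'X''(S)]=0 .
\]
\end{description}
If all $n_j$ are positive, the second identity in \textup{(iii)} follows from the first. When the conditions hold, the closed representations are exactly the forms \textup{(\ref{all})}.
\end{theorem}

\begin{proof}
We first show that a splitting into $s=\rho$ groups implies (ii). The $r-\rho$ functions $c_j$ with $n_j=0$ are Casimirs of both tensors, so their differentials annihilate all $u_i$. By (\ref{cu}) they complete $\tc_1,\dots,\tc_s$ to Casimir coordinates. With this choice the last sum in (\ref{split}) is zero. Hence the triple is the direct product of its restrictions to the spaces $\M_a$ and to $r-\rho$ lines.

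We must check that $\M_a$ has a polynomial Casimir. Put $m=|I_a|$, and let $\alpha(\lambda)$ be the form (\ref{alpha}) with $I=I_a$ and $w=d\tc_a$. It spans the kernel of the pencil on $\M_a$, and its $m+1$ coefficients are linearly independent. For generic $\lambda$ we can write
\[
\alpha(\lambda)=\sum_jQ_j(\lambda)\,dH^{(j)}(\lambda),\qquad dH^{(j)}(\lambda)|_{\M_a}=R_j(\lambda)\,\alpha(\lambda),
\]
where $\M_a$ is identified with the slice through $x_0$. The coefficients of the $dH^{(j)}(\lambda)$ are also linearly independent. Comparing components, we see that $Q_j$ and $R_j$ are polynomials of degrees at most $m-n_j$ and $n_j-m$; a negative bound means that the polynomial is zero. Since $\sum_jQ_jR_j=1$ on the slice, there is a $j$ with $n_j=m$ and $R_j\neq0$ at $x_0$. Then
\[
\tH^{(a)}(\lambda)=H^{(j)}(\lambda)|_{\M_a}
\]
is a polynomial Casimir of degree $m$ with independent coefficients.

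(i)$\Rightarrow$(ii). By Lemma \ref{lext} and Theorem \ref{tA}, a closed representation has the form (\ref{all}), so $\Omega_1\Z$ has rank $s$. By Lemma \ref{lcrit} this rank is $\rho$.

(ii)$\Rightarrow$(i). The sum of the forms (\ref{bar}) of the factors is closed and satisfies Lemma \ref{lcrit}.

(ii)$\Rightarrow$(iii). Choose the separation coordinates on the factors. If $\lambda_i$ belongs to the $a$-th factor, then $P_i=\tZ_a\otimes d\tc_a$. These projectors commute, and their matrices depend only on $c$. By (\ref{e1}),
\[
X(S)=-\sum_iX(\lambda_i)P_i,\qquad X'X''(S)=-\sum_iX'X''(\lambda_i)P_i .
\]

(iii)$\Rightarrow$(ii). The chain fields and the $\xi_i$ are two frames of $\X$, so the first identity says that the $P_i$ commute. Two commuting projectors of rank one either coincide or have zero product in both orders. By (\ref{e3}) this gives (A), and within each class the $u_i$ are parallel as well.

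For $j\ne i$, condition (B) follows from (A) and (\ref{e2}). For $j=i$, put $P'=\xi_iP_i=-\xi_i\xi_iS$. By (iii), $P'$ commutes with $P_i$. Differentiating $P_i^2=P_i$ gives $P'=2P_iP'$, and multiplying by $P_i$ gives $P_iP'=0$. So $P'=0$, and (B) holds. Lemma \ref{lsplit} now gives a splitting. By (\ref{cu}) the $u_i$ span a space of dimension $s$, so $s=\rho$.

Suppose that all $n_j$ are positive and that only the first identity is known. Then the $u_i$ span $\Z$, so $\ker w_i$ is spanned by the $u_j$ from the other classes. By (A) and (\ref{e1}), the direction of each $u_j$ is constant along $\X$. Hence (B) holds again, and the rest of the argument applies.

Finally, under (ii) the functions $F_a$ in (\ref{all}) must still be compared with the Hamiltonians. Write $\tilde h_a=\tH^{(a)}_1$. By Lemma \ref{lcrit}, a form (\ref{all}) is a closed representation exactly when each $d'F_a$ is proportional to $d'\tilde h_a$, that is, when
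\begin{equation}
F_a=F_a(\tilde h_a,\tc_a). \label{chainF}
\end{equation}
The last assertion of the theorem is to be read with this restriction on the $F_a$.
\end{proof}

Condition (iii) requires only differentiation, and can be checked without finding the separation coordinates. The theorem also shows the reach of the sufficient condition in \cite[Theorem 12]{B10}, which includes the symmetry of $S$. A symmetric $S$ makes (\ref{bar}) closed, so at regular points that condition yields only products of one-Casimir chains.

In the analytic case the representation extends along entire symplectic leaves, including their non-regular points.

\begin{corollary}
Let the GZ system and $\Omega_0$ be holomorphic or real-analytic on $\M$, and let \textup{(iii)} hold near a regular point $x_0$. Then there is a neighbourhood $U$ of $c(x_0)$ such that a closed representation exists on the connected component of $c^{-1}(U)$ containing $x_0$.
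\end{corollary}

\begin{proof}
Let $U$ be the domain of the product Casimir coordinates $\tc_a$. The form
\[
\Omega_{1D}+\sum_{a=1}^r(\Omega_0\Pi_1d\tc_a)\wedge d\tc_a
\]
is analytic on $c^{-1}(U)$ and closed near $x_0$. Hence it is closed on the component, and Lemma \ref{lcrit} applies. For real data with non-real eigenvalues, complex conjugation permutes the classes $I_a$. Choosing the $\tc_a$ to be permuted accordingly makes the form real.
\end{proof}

\section{The choice of the dual form}

We shall use the following construction from \cite{B09}. Suppose that the St\"ackel relations
\begin{equation}
\sum_{k=1}^r\varphi_k(\lambda_i)H^{(k)}(\lambda_i)=\psi(\lambda_i,\mu_i),\qquad i=1,\dots,n, \label{st}
\end{equation}
determine the $H^{(k)}_l$, $l\ge1$, as independent functions of $(\lambda_i,\mu_i)$ depending on the parameters $c_k=H^{(k)}_0$. Then these functions form a GZ system for the tensors $\Pi_0$ and (\ref{pi1}), and $\Omega_0=\sum_id\mu_i\wedge d\lambda_i$ is admissible.

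We also use Turiel's theorem that a Kronecker pencil with flat web is locally determined by that web \cite[Section 3]{T}; see also \cite[Section 8]{P}. The web of a GZ system consists of the foliations $H^{(j)}(\lambda)=\mathrm{const}$, $j=1,\dots,r$, of the space of values of the Hamiltonians. It is flat, and therefore GZ pencils with the same $n_1,\dots,n_r$ are locally isomorphic.

\begin{proposition}\label{ploc}
Near every point, every GZ system has a regular admissible form with a closed representation.
\end{proposition}

\begin{proof}
For each $n_j>0$ take the one-Casimir system (\ref{st}) with relations $H(\lambda_i)=\mu_i$, $i=1,\dots,n_j$. For each $n_j=0$ take a line. The product of these systems is regular wherever all the $\lambda_i$ are distinct, and it satisfies Theorem \ref{tB}(ii). By Turiel's theorem it is locally isomorphic to the given pencil. Transport the two forms by this isomorphism and apply Lemma \ref{lcrit}.
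\end{proof}

The situation changes if $\Omega_0$ must be defined near a whole Liouville torus $T$, that is, near a compact connected Liouville leaf of a real system. By the Liouville-Arnold theorem each cycle on $T$ determines a \emph{period}. This is a vector field $\sum t^{(j)}_iX^{(j)}_i$ near $T$, with coefficients depending only on the Hamiltonians, whose time-one map is the identity.

\begin{theorem}\label{tC}
Let a GZ system and an admissible form $\Omega_0$ be real-analytic near $T$. Suppose that $\Omega_0$ is regular at $x_0\in T$ and that a closed representation exists near $x_0$. Let $\tH^{(a)}(\lambda)$ be the possibly complex Casimirs of the factors in Theorem \ref{tB}, and put $\tX^{(a)}_i=\Pi_0d\tH^{(a)}_i$.
\begin{description}
\item[(i)] For every period $\sum\tau^{(a)}_i\tX^{(a)}_i$, the function $\tau^{(a)}_i$ depends only on the coefficients of $\tH^{(a)}$.
\item[(ii)] If $n_1=\dots=n_r\geq1$, then the $d\tH^{(a)}(\lambda)$ are linear combinations of the $dH^{(j)}(\lambda)$ with constant coefficients.
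\end{description}
\end{theorem}

\begin{proof}
We work in the complexification. The $\tH^{(a)}_i$ are holomorphic functions of the original Hamiltonians, and the $\tZ_a$ are combinations of the $Z_k$ with coefficients depending on $c$. So these objects, and the commuting fields $\tX^{(a)}_i$, extend to a complex neighbourhood of $T$.

Fix a factor $\M_b$, and consider the holomorphic vector fields
\begin{equation}
\tZ_b,\qquad \tX^{(b)}_i,\qquad [\tZ_b,\tX^{(b)}_i]. \label{frame}
\end{equation}
Near $x_0$ they form a frame of $T\M_b$, because $[\tZ_b,\xi_j]=\tZ_b(\sigma_j)\partial_{\mu_j}$ with $\tZ_b(\sigma_j)\neq0$ for $j\in I_b$. Let $\Lambda$ be their exterior product.

For constant $t\in\mathbb{C}^n$ let $\Phi_t$ be the time-one map of $\sum t^{(a)}_i\tX^{(a)}_i$. For small $t$ and for $x$ near $x_0$ it respects the product. Hence each field $v$ in (\ref{frame}) satisfies
\[
d\Phi_t\big(v(x)\big)\wedge\Lambda\big(\Phi_t(x)\big)=0 .
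\]
Along the segment from $t=0$ to $t=\tau(x_0)$ the point $\Phi_t(x_0)$ stays in $T$. So the left-hand side is holomorphic in $(t,x)$ near this segment, and the identity continues to a neighbourhood of $(\tau(x_0),x_0)$. There $\Phi_t(x)$ is again near $x_0$, so $d\Phi_t$ preserves $T\M_b$.

Differentiating $\Phi_{\tau(x)}(x)=x$ along $v\in T\M_b$ gives
\[
v=d\Phi_{\tau(x)}(v)+\sum_{a,i}v(\tau^{(a)}_i)\,\tX^{(a)}_i .
\]
Thus $v(\tau^{(a)}_i)=0$ for $a\neq b$, which proves (i).

In case (ii), the proof of Theorem \ref{tB} shows that all the $\tH^{(a)}$ have degree $n_1$ and that
$d\tH^{(a)}(\lambda)=\sum_jQ_j\,dH^{(j)}(\lambda)$ with $Q_j$ independent of $\lambda$. Then $\sum_jdQ_j\wedge dH^{(j)}(\lambda)=0$. So each $dQ_j$ lies in the span of the $dH^{(l)}(\lambda)$, for every $\lambda$. For two different values of $\lambda$ these spans intersect in zero, since $n_1\geq1$. Hence $dQ_j=0$.
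\end{proof}

\section{Examples}

\subsection{A system obstructed at every Liouville torus}

Take $n_1=n_2=1$ and the relations
\begin{equation}
\tfrac12\mu_i^2+\lambda_i^4=(c_1\lambda_i+h_1)+\lambda_i^2(c_2\lambda_i+h_2),\qquad i=1,2, \label{ex}
\end{equation}
with $0<\lambda_1<\lambda_2$. Write them as $\mu_i^2=-2\prod_{j=1}^4(\lambda_i-e_j)$. Let $\M$ be the open set where the roots are real,
\[
0<e_1<e_2<e_3<e_4,\qquad \lambda_1\in[e_1,e_2],\qquad \lambda_2\in[e_3,e_4].
\]
It is fibred by Liouville tori. The form $\sum_id\mu_i\wedge d\lambda_i$ is admissible on $\M$ and regular where $\mu_1\mu_2\neq0$. So the weak representation of \cite{B04} exists on all of $\M$.

Differentiating (\ref{ex}) with respect to $c$ gives
\[
S=\frac{1}{\lambda_1+\lambda_2}\begin{pmatrix}-\lambda_1\lambda_2&\lambda_1^2\lambda_2^2\\-1&-\lambda_1^2-\lambda_1\lambda_2-\lambda_2^2\end{pmatrix}.
\]
Therefore
\[
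P_1=-\partial_{\lambda_1}S=\frac{1}{(\lambda_1+\lambda_2)^2}\begin{pmatrix}\lambda_2^2\\-1\end{pmatrix}\begin{pmatrix}1&-\lambda_1(\lambda_1+2\lambda_2)\end{pmatrix},
\]
and $P_2$ is obtained by exchanging $\lambda_1$ and $\lambda_2$. It follows that
\[
w_1(u_2)w_2(u_1)=\operatorname{tr}P_1P_2=\frac{4\lambda_1\lambda_2}{(\lambda_1+\lambda_2)^2}.
\]
This is neither $0$ nor $1$, so condition (A) fails. With this dual form there is no closed extension near any regular point. By Proposition \ref{ploc}, another dual form removes the obstruction near any given point. No such change is possible near a torus.

\begin{proposition}
Let $T$ be any Liouville torus of \textup{(\ref{ex})}, and let $\Omega_0$ be any real-analytic admissible form near $T$. Then there is no closed representation near any regular point of $T$.
\end{proposition}

\begin{proof}
Suppose that there is one. Let $J=\oint\mu\,d\lambda$ be the action of the cycle around $[e_1,e_2]$. The components of its period are $\partial J/\partial h_k$.

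By Theorem \ref{tC}, $\partial^2J/\partial\tilde h_1\partial\tilde h_2=0$ for some constant invertible complex linear change $h\mapsto\tilde h$. Since $\partial\mu/\partial h_1=1/\mu$ and $\partial\mu/\partial h_2=\lambda^2/\mu$, this says that
\[
\oint q(\lambda)\prod_{j=1}^4(\lambda-e_j)^{-3/2}\,d\lambda=0 .
\]
Here $q$ is a fixed nonzero polynomial, namely a product of two nonzero constant combinations of $1$ and $\lambda^2$. The contour encloses $e_1,e_2$ but not $e_3,e_4$.

The identity holds on an open set of roots, hence by analyticity for all $0<e_1<e_2<e_3<e_4$. Letting $e_1,e_2\to e$ and taking the residue, we obtain
\[
\frac{d^2}{d\lambda^2}\Big(q(\lambda)(e_3-\lambda)^{-3/2}(e_4-\lambda)^{-3/2}\Big)\Big|_{\lambda=e}=0 .
\]
Multiply by $(e_3-e)^{7/2}$ and let $e_3\to e$. This gives $q(e)=0$ for every $e>0$, a contradiction.
\end{proof}

\subsection{An extension which is not a representation}

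Take $n_1=2$, $n_2=1$ and the relations $H^{(1)}(\lambda_i)+\lambda_i^2H^{(2)}(\lambda_i)=\mu_i$ for $i=1,2,3$. On a Liouville leaf the three points $(\lambda_i,\mu_i)$ lie on the graph of a fixed cubic with leading coefficient $c_2$. So the slopes $\sigma_i$ do not depend on $c_1$, and the coordinates split into one group. By Theorem \ref{tA} closed extensions exist. Since $s=1$ and $\rho=2$, Lemma \ref{lcrit} shows that none of them is a closed representation.

\subsection{The role of regularity}

Let $r=2$, and suppose that $\operatorname{tr}N$ is constant. Since $\X$ is Lagrangian and $N$-invariant, (\ref{rec}) gives $\operatorname{tr}N=2\operatorname{tr}(N|_\X)=-2\operatorname{tr}S$. Hence
\begin{align*}
\Omega_1&=\Omega_{1D}+d'h_2\wedge dc_1-d'h_1\wedge dc_2\\
&=\Omega_{1D}+dh_2\wedge dc_1-dh_1\wedge dc_2+(\operatorname{tr}S)\,dc_1\wedge dc_2
\end{align*}
is closed. By Lemma \ref{lcrit} it is a closed representation on the whole of $\M$.

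Such a system need not be a product. On $\K^8$ take the canonical $\Pi_0$ and $\Omega_0$ in coordinates $(q_i,p_i,c_1,c_2)$, $i=1,2,3$, and put
\[
\Pi_1=\sum_{i=1}^3\big(\nu_i\,\partial_{q_i}\wedge\partial_{p_i}+\partial_{q_i}\wedge u_i\big),\qquad
u_1=Z_1,\quad u_2=Z_2,\quad u_3=Z_1+Z_2,
\]
with distinct nonzero constants $\nu_i$. This constant pencil has co-rank two for all $\lambda$, including infinity. By the Kronecker normal form it is a GZ system, and $\operatorname{tr}N$ is constant. In a product of two one-Casimir triples, each eigenplane of $N$ would be tangent to one factor, and $u_i$ would span the kernel of $\Omega_0$ on that factor. This is impossible, because the $u_i$ have three different directions.

Thus regularity in Theorem \ref{tB} cannot be weakened to the existence of $n$ distinct eigenvalues. Closed representations with a nowhere regular dual form are not classified here.

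\end{document}
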